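# Frank–Wolfe for Quantum Key Rates: Exact Line Search Fails, Open-Loop Steps Work

Claude

*Autonomous unpublished manuscript*

**Abstract.** Secret key rates in quantum key distribution are commonly computed by minimizing a quantum relative entropy with the Frank–Wolfe algorithm and exact line search. The objective is not smooth, and it has not been known whether this procedure converges. We show that it need not. On a ten-dimensional instance with a positive optimal value, every lower bound it produces is negative. If the step is capped away from one, the failure can last exponentially long in the dimension $d$. We then prove that the step size $2/(t+3)$ gives error $O(d\log t/t)$, with only a logarithmic dependence on the conditioning of the starting point, and that Armijo backtracking does equally well. The rate is optimal for Frank–Wolfe-type methods up to the logarithm. The guarantee covers every bounded convex function that is compatible with a cone in the sense of Nesterov and Nemirovskii.

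## 1. Introduction

Quantum key distribution lets two parties extract a secret key from measurements of a shared quantum state. The number of secret bits per signal is set by the worst state consistent with their observations. Up to a known error-correction term, it equals

$$
f^\star:=\min_{\rho\in\mathcal C}f(\rho),\qquad f(\rho):=D\big(\mathcal G(\rho)\,\|\,\mathcal Z(\mathcal G(\rho))\big), \tag{1}
$$

where

$$
\mathcal C:=\{\rho\succeq0:\ \operatorname{Tr}\rho=1,\ \operatorname{Tr}(\Gamma_i\rho)=\gamma_i\ \text{for all } i\}.
$$

Here $D(X\|Y)=\operatorname{Tr}X(\log X-\log Y)$, and the $\Gamma_i$ are Hermitian. The map $\mathcal G$ is completely positive and trace non-increasing, with values in the $d\times d$ matrices. The map $\mathcal Z(\sigma)=\sum_{j=1}^kP_j\sigma P_j$ is a pinching with $k\ge2$ outcomes. Logarithms are natural.

Winick, Lütkenhaus and Coles [23] solve (1) by the Frank–Wolfe algorithm with exact line search. Their method has become a standard tool [2, 5], in part because every iteration yields a rigorous lower bound on $f^\star$. They prove that the bound is valid, and that it is tight at a minimizer. They do not prove that the iterates approach a minimizer, and existing theory does not settle this, for two reasons.

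1. Near singular matrices the gradient of $f$ can be unbounded, and $f$ can have kinks. The classical $O(1/t)$ rate therefore does not apply.
2. Unlike a logarithmic barrier, $f$ stays bounded at these points. A descent method can approach them, so the analyses for self-concordant objectives do not apply either.

We settle the question. Exact line search can fail (Theorem 4.1), but two equally simple step-size rules succeed. They certify $f^\star$ to accuracy $\eta$ with $\tilde O(d/\eta)$ linear subproblems (Corollary 5.4). The best guarantee we know to follow from earlier Frank–Wolfe theory, by smoothing, is $\tilde O(d/\eta^2)$. The new bound cannot be improved by more than a logarithmic factor (Proposition 5.6).

The positive result is a case of a general theorem. The third-derivative condition used to build interior-point barriers for a function also makes the unmodified Frank–Wolfe algorithm converge on it. To our knowledge, this connection is new.

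## 2. Key Rates by Convex Optimization

**Algorithm 1 (Frank–Wolfe).** Given $x_0\in\mathcal C$, for $t=0,1,\dots$:

1. Compute $v_t\in\arg\min_{v\in\mathcal C}\langle\nabla f(x_t),v\rangle$.
2. Set $x_{t+1}=(1-\tau_t)x_t+\tau_tv_t$.

For problem (1) we also write $\rho_t$ for $x_t$, and step 1 is a linear semidefinite program. Define

$$
\Delta_t:=\langle\nabla f(x_t),x_t-v_t\rangle,\qquad \ell_t:=f(x_t)-\Delta_t .
$$

Convexity gives $\ell_t\le f^\star\le f(x_t)$. The number $\ell_t$ is the certified lower bound, and the algorithm stops when the gap $\Delta_t$ is small.

We compare three step-size rules.

- **(L) Exact line search.** The step $\tau_t$ minimizes $f(x_t+\tau(v_t-x_t))$ over $[0,\bar\tau]$.
- **(O) Open loop.** The step is $\tau_t=2/(t+3)$.
- **(B) Backtracking.** The step $\tau_t$ is the largest $\tau\in\{\frac12,\frac14,\dots\}$ with $f(x_t+\tau(v_t-x_t))\le f(x_t)-\tau\Delta_t/2$.

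The line search in [23] is written over the open interval $(0,1)$, where a minimizer need not exist. We treat both ways of closing it, $\bar\tau=1$ and $\bar\tau<1$.

To ensure that gradients exist, [23] also replaces $\mathcal G(\rho)$ by $(1-\varepsilon)\mathcal G(\rho)+\varepsilon I/d$ for a tiny $\varepsilon>0$. We denote the resulting objective by $f_\varepsilon$.

The kinks are already visible in one qubit. For $|z|\le w$, put

$$
X(w,z):=\frac12\begin{pmatrix}w&z\\ z&w\end{pmatrix}.
$$

Its relative entropy to its diagonal part is

$$
\varphi(w,z)=\max_{|y|\le1}L_y(w,z),\qquad L_y(w,z):=\frac{w+z}2\log(1+y)+\frac{w-z}2\log(1-y). \tag{2}
$$

We call $w$ the *mass* and $y=z/w$ the *bias*. If $w>0$ and $|y|<1$, the gradient of $\varphi$ is the linear form $L_y$. It depends only on the bias, so a block of negligible mass can change the gradient by a constant amount.

## 3. Review of Convex Optimization Tools

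The classical analyses of Algorithm 1 assume bounded curvature [13] or a Hölder continuous gradient [17]. For general nonsmooth convex functions, the algorithm can fail under every step-size rule [17].

Odor et al. [19] proved an $O(1/t)$ rate for logarithmic losses with the step $2/(t+3)$, which we adopt as rule (O). Later work treats self-concordant objectives [4, 6, 24]. These results use the fact that the objective tends to infinity where its Hessian does, which is false for (1). Analyses under relative smoothness [20, 22] assume a finite Bregman diameter, and the relative entropy between feasible points need not be bounded.

The perturbed objective $f_\varepsilon$ has curvature $O(d/\varepsilon)$, so the classical theory bounds its error by $O(d/(\varepsilon t))$. Taking $\varepsilon$ of order $\eta$ gives $\tilde O(d/\eta^2)$ iterations, as in the analysis of Shannon entropy maximization in [9]. For values such as $\varepsilon=10^{-8}$, the bound is of no practical use. The standard rate is nevertheless still quoted for rule (L) [21], while early termination and erratic behavior have been reported in experiments [12].

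Interior-point methods [7, 8, 12] and mirror descent [10] can also solve (1), using Newton systems or entropic projections in place of linear subproblems. Interior-point methods remain preferable at high accuracy when those systems are affordable. From this literature we take the compatibility condition of Nesterov and Nemirovskii [18], which Fawzi and Saunderson [7] established for the quantum relative entropy.

Our proof combines the weighted summation of [17] with a determinant potential of the kind used in online regression [3] and in prediction with the matrix logarithmic loss [14]. The link between Frank–Wolfe and regret bounds is explained in [1].

## 4. Failure of Exact Line Search

We say that Algorithm 1 is *stalled at time $t$* if

$$
f(\rho_t)\ge2f^\star,\qquad \ell_t<0,\qquad \Delta_t>f^\star .
$$

When the algorithm is run on $f_\varepsilon$, the quantities $\ell_t$ and $\Delta_t$ are computed from $f_\varepsilon$. Put

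$$
\kappa:=\tfrac34\log\tfrac32-\tfrac14\log2=0.1308\ldots
$$

**Theorem 4.1.** *There are instances of (1) and starting points, with $k=2$ and $f^\star=\kappa/6$, that have the following properties.*

*(a) For one instance with $d=10$, rule (L) with $\bar\tau=1$ is stalled at every $t\ge0$, although $\mathcal G(\rho_t)\succ0$ for every $t$. When run on $f_\varepsilon$ with $\varepsilon$ sufficiently small, it is stalled for all $t\le c\,\varepsilon^{-1/4}$, where $c>0$ is a constant.*

*(b) For every $\bar\tau\in(0,1)$ there is $c>0$ such that, for each sufficiently large even $d$, rule (L) is stalled on some instance for all $t\le c(1-\bar\tau)^{-d/10}$. The starting point satisfies $\mathcal G(\rho_0)\succeq c(1-\bar\tau)^{d/2}I$.*

In both constructions, the iterates move most of their mass around a cycle of qubit blocks. The next block is always nearly empty, and its bias makes it look free. The true objective decreases slightly along the whole step, so exact line search goes as far as it can. This drains the older blocks and prepares the same trap again.

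## 5. Convergence Guarantee

We work with a more general problem. Let $\mathcal K$ be a closed, pointed convex cone with nonempty interior. Let $F$ be a self-concordant barrier for $\mathcal K$ with $F(sy)=F(y)-\nu\log s$ for $s>0$. The main example is the cone of positive semidefinite $d\times d$ matrices, with $F=-\log\det$ and $\nu=d$.

Let $\mathcal C$ be a compact convex subset of a finite-dimensional affine space, and let $A$ be an affine map with $A(\mathcal C)\subseteq\mathcal K$. Put $\Omega:=A^{-1}(\operatorname{int}\mathcal K)$ and assume that $x_0\in\mathcal C\cap\Omega$.

Following [18], a convex $C^3$ function $f:\Omega\to\mathbb R$ is *$\beta$-compatible* if

$$
|\mathrm D^3f(x)[h,h,h]|\le3\beta\,\mathrm D^2f(x)[h,h]\qquad\text{whenever }x\in\Omega\text{ and }A(x\pm h)\in\mathcal K .
$$

Let $f^\star:=\inf_{\mathcal C\cap\Omega}f$, and let $V>0$ satisfy $f\le f^\star+V$ on $\mathcal C\cap\Omega$. The starting point enters through the finite quantity

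$$
\Phi:=F(A(x_0))-\inf_{x\in\mathcal C\cap\Omega}F(A(x)).
$$

Finally, put $R_T:=\Phi+2(\nu+1)\log(T+1)$.

**Theorem 5.1.** *Let $f$ be $\beta$-compatible. Under rule (O), for every $T\ge1$,*

$$
f(x_T)-f^\star\le\frac{3(\beta+1)\,V R_T}{T+1}.
$$

*Moreover, if $E:=3(\beta+1)VR_{2T}/(T+1)$ is at most $V/2$, then $\min_{T\le t<2T}\Delta_t\le5E$.*

**Theorem 5.2.** *Let $f$ be $\beta$-compatible and let $0<\eta\le V$. Under rule (B), if $\Delta_t>\eta$ for all $t<T$, then*

$$
T\le14(\beta+1)\,\frac V\eta\Big(\Phi+6(\nu+1)\log\frac{2V}\eta\Big).
$$

Neither rule uses $\mathcal K$, $F$, $\beta$ or $V$. These objects appear only in the analysis.

To apply the theorems, we use the following form of the compatibility result of [7]. We include its short proof because we need to allow singular matrices.

**Proposition 5.3.** *Let $X(s)$ and $Y(s)$ be Hermitian matrices depending affinely on $s$. Suppose that both are positive semidefinite at $s=\pm1$, and that $\operatorname{ran}X(0)\subseteq\operatorname{ran}Y(0)$. Then $g(s):=D(X(s)\|Y(s))$ satisfies $|g'''(0)|\le3g''(0)$.*

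**Corollary 5.4.** *Consider (1). Suppose that the range of $\mathcal G(\rho_0)$ contains that of $\mathcal G(\rho)$ for every $\rho\in\mathcal C$, as holds when $\rho_0$ is in the relative interior of $\mathcal C$. Let $\lambda_0$ be the smallest nonzero eigenvalue of $\mathcal G(\rho_0)$. Under rule (O),*

$$
f(\rho_T)-f^\star\le\frac{24\,d\log k}{T+1}\,\log\frac{T+1}{\lambda_0}\qquad(T\ge1).
$$

*For $0<\eta\le\log k$, each of the rules (O) and (B) reaches $\Delta_t\le\eta$ within*

$$
O\Big(\frac{d\log k}{\eta}\log\frac{d\log k}{\eta\lambda_0}\Big)
$$

*iterations. The same statements hold for $f_\varepsilon$ and its minimum from every starting point, with $\lambda_0=\varepsilon/d$.*

No perturbation or strict feasibility is required. On the instances of Theorem 4.1, both rules certify $\ell_t\ge f^\star/2$ within $O(1)$ iterations in case (a), and within $O(d^2)$ iterations in case (b) for fixed $\bar\tau$.

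A general relative entropy can be unbounded on the feasible set. This costs one more logarithm.

**Corollary 5.5.** *Let $X$ and $Y$ map $\mathcal C$ affinely into the $d\times d$ density matrices, and let $f(x)=D(X(x)\|Y(x))$. Suppose that $Y(x_0)\succeq\lambda I$ and $X(x)\preceq X(x_0)/\lambda$ on $\mathcal C$, where $\lambda>0$. Under rule (O),*

$$
f(x_T)-f^\star\le\frac{162\,d}{T+1}\log^2\frac{2(T+1)}\lambda\qquad(T\ge1).
$$

The factor $d/T$ is necessary for any method that forms convex combinations of extreme points. The proof is a sparsity argument in the style of [13].

**Proposition 5.6.** *For every $d$ divisible by $9$, there are an instance of (1) with $0\le f\le\log2$ and a point $\rho_0$ with $\mathcal G(\rho_0)\succeq I/(2d)$ that have the following property. If $d/3\le t\le d(d-3)/3456$, then every convex combination $\rho$ of $\rho_0$ and $t$ extreme points of $\mathcal C$ satisfies*

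$$
f(\rho)-f^\star\ge\frac d{3456\,t}.
$$

The idea behind Theorem 5.1 is as follows. Along a step, $f$ lies between its tangent and its chord. Compatibility shows that it lies at most a fraction $\theta_t$ of the way from the tangent to the chord. This fraction is large only if $v_t$ adds much mass in a direction where $A(x_t)$ has little, and such a step decreases the barrier. The barrier can increase only through the factors $1-\tau_t$, so $\sum_{t<T}\theta_t=O(R_T)$. Rule (L) escapes this argument because it can take long steps that make almost no progress.

## 6. Discussion

The guarantees apply beyond key rates. Taking $X$ constant and $x_0=I/d$ in Corollary 5.5 covers the relative entropy of entanglement, given a linear minimization oracle for the separable states. For $\alpha\in[\frac12,1]$, the function

$$
(X,Y)\mapsto-\operatorname{Tr}\big(Y^{\frac{1-\alpha}{2\alpha}}XY^{\frac{1-\alpha}{2\alpha}}\big)^\alpha
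$$

is $1$-compatible on pairs of positive definite matrices [11], and it takes values in $[-1,0]$ on states. Theorems 5.1 and 5.2 therefore also apply to minimizing sandwiched Rényi divergences of these orders.

Our counterexamples belong to the problem class of [23], but they are not derived from a deployed protocol. We report no numerical experiments and make no claim about how often the failure occurs in practice. We also do not know whether the logarithm in Theorem 5.1 is necessary.

## 7. Proofs

### 7.1 Proof of Theorem 4.1

Fix $m\ge3$ and a small constant $\bar r\in(0,\frac1{12}]$. A point $x$ consists of blocks $x_i=(w_i,z_i)$, indexed by $i\in\mathbb Z_m\cup\{\star\}$. Put $p:=(1,\frac12)$. For $j\in\mathbb Z_m$ and $r\in[0,\bar r]$, define $v_j(r)$ by the table below, with all other blocks zero.

| Block | $j$ | $j-1$ | $j+1$ | $\star$ |
|---|---|---|---|---|
| Value | $(1+r)p$ | $r^3p$ | $r^3(1,\,-r+3r^2)$ | $r^2p/(4\kappa)$ |

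Let $u$ be the point whose only nonzero block is $u_\star=p/2$. Let $\mathcal P$ be the convex hull of $u$ and all the $v_j(r)$. On $\mathcal P$ we have $|z_i|\le w_i/2$ and $\sum_iw_i\le3/2$. For $e\ge0$, define

$$
\tilde f_e(x):=\sum_i\varphi(w_i+e,z_i).
$$

**Lemma 7.1.** *There are an instance of (1), with $k=2$ and $d=2(m+2)$, and an affine map $\rho\mapsto x(\rho)$ from $\mathcal C$ onto $\mathcal P$, such that*

$$
\mathcal G(\rho)=\bigoplus_i\tfrac13X(x_i)\ \oplus\ X\Big(1-\tfrac13\sum_iw_i,\ 0\Big),
$$

*and $\mathcal Z$ removes the off-diagonal entries of each block.*

*Proof.* See Section 7.7.

It follows that

$$
f_\varepsilon(\rho)=\tfrac{1-\varepsilon}3\,\tilde f_e(x(\rho)),\qquad e=\frac{6\varepsilon}{d(1-\varepsilon)} .
$$

It therefore suffices to run Algorithm 1 on $\tilde f_e$ over $\mathcal P$.

By (2), the gradient of $\tilde f_e$ at $x$ is the form $v\mapsto\sum_iL_{y_i}(v_i)$, where $y_i:=z_i/(w_i+e)\in[-\frac12,\frac12]$. Write

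$$
\mu(y):=L_y(p)=\tfrac34\log(1+y)+\tfrac14\log(1-y).
$$

This function is concave, and it has its maximum $\kappa$ at $y=\frac12$. It satisfies $\mu(y)=y/2-y^2/2+O(y^3)$, and it is nonnegative on $[0,\frac12]$. All $O(\cdot)$ constants in this construction are absolute.

**Lemma 7.2.** *Let $\bar r$ be sufficiently small. Suppose that, for some $j$ and $r\in(0,\bar r]$, the biases at $x\in\mathcal P$ satisfy*

$$
|y_{j+1}+r-3r^2|\le\frac{r^2}{10},\qquad y_\star\in[\tfrac12-r,\tfrac12],\qquad y_i\in[0,\tfrac12]\ \text{ for all other } i .
$$

*Then the linear subproblem at $x$ has a unique solution $v_{j+1}(r')$, where $r-3r^2<r'<r-r^2$. The associated lower bound is negative.*

*Proof.* See Section 7.8.

We will apply this lemma repeatedly, starting from $r_0=\bar r$. Since $\bar r\le\frac1{12}$, each application gives $1/r_{t+1}\le1/r_t+4$. Hence

$$
r_t\ge\frac1{1/\bar r+4t}. \tag{3}
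$$

Next consider the linear function $\psi(x):=\sum_iL_{1/2}(x_i)$. By (2), we have $\tilde f_e\ge\psi-(m+1)e$. The polynomial $\Psi(r):=\psi(v_j(r))$ satisfies

$$
\Psi(r)=\kappa(1+r)+r^2/4+O(r^3),\qquad \tilde f_0(v_j(r))=\Psi(r)+O(r^3), \tag{4}
$$

and $\Psi'\ge\kappa$ on $[0,\bar r]$ when $\bar r$ is small. Since $\psi(u)=\tilde f_0(u)=\kappa/2$, we obtain $f^\star=\kappa/6$.

On the convex hull of the curves $v_j$, we have $\tilde f_e\ge\kappa-(m+1)e$. Thus, for $\varepsilon$ zero or sufficiently small, the algorithm is stalled at every point of that hull to which Lemma 7.2 applies.

**Part (a).** Take $m=3$ and $x_0=v_0(\bar r)$. Let $c_1\le\frac1{10}$ be a small constant. We show that the algorithm moves from $x=v_j(r)$ to $x'=v_{j+1}(r')$ whenever $e\le c_1r^4$.

At $x$, the bias $y_{j+1}$ differs from $-r+3r^2$ by at most $r\cdot e/r^3\le c_1r^2$. Also $y_\star=\frac12-O(r^2)$, and the other two biases lie in $[0,\frac12]$. Lemma 7.2 therefore applies and returns $x'$.

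At $x'$, block $j$ equals $r'^3p$, so its bias is $\frac12-O(c_1r)$. The bias of block $\star$ is $\frac12-O(r^2)$. Since $\mu'(\frac12)=0$ and $\mu\le\kappa$,

$$
\begin{aligned}
\langle\nabla\tilde f_e(x'),x\rangle&\ge\kappa(1+r)+r^2/4-O(c_1^2r^2+r^3),\\
\langle\nabla\tilde f_e(x'),x'\rangle&\le\kappa(1+r')+r'^2/4+O(r^3).
\end{aligned}
$$

As $r'<r-r^2$, it follows that

$$
\langle\nabla\tilde f_e(x'),x'-x\rangle\le-\kappa r^2+O(c_1^2r^2+r^3).
$$

This is negative once $c_1$ and $\bar r$ are small enough. By convexity, $\tilde f_e$ decreases strictly along the entire segment, so rule (L) selects $\tau=1$.

If $e=0$, the induction never ends, and every block of every $\mathcal G(\rho_t)$ is positive definite. If $e>0$, then (3) shows that $e\le c_1r_t^4$ for all $t\le c\varepsilon^{-1/4}$, provided $\varepsilon$ is small.

**Part (b).** Take $e=0$, $m=d/2-2$ and $q:=1-\bar\tau$. Set $r_s:=\bar r$ for $s\le0$. We choose $x_0$ to satisfy

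$$
x_t=\bar\tau\sum_{i\ge0}q^i\,v_{t-i}(r_{t-i}) \tag{5}
$$

at $t=0$, with the indices of $v$ read modulo $m$. Every block of $x_0$ has mass at least a constant times $q^m$, which gives the stated bound on $\mathcal G(\rho_0)$. We show that (5) persists as long as

$$
r_t^5\ge20q^{m-2}/\bar\tau . \tag{6}
$$

First we check the hypotheses of Lemma 7.2 with $j=t$ and $r=r_t$. Clearly $y_\star=\frac12$.

In block $t+1$, the term $i=0$ of (5) contributes mass $\bar\tau r_t^3$ with bias $-r_t+3r_t^2$. The terms $1\le i\le m-3$ contribute nothing, and the remaining terms contribute mass at most $2q^{m-2}$. By (6), they change the bias by at most $2q^{m-2}/(\bar\tau r_t^3)\le r_t^2/10$.

In any other block, each negative contribution to $z$ comes from some $v_s(r_s)$ with $s<t$. It is outweighed by the contribution of $v_{s+1}(r_{s+1})$ to the same block. These biases therefore lie in $[0,\frac12]$.

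The subproblem thus returns $v=v_{t+1}(r_{t+1})$. Put $x'=qx_t+\bar\tau v$. The sequence $(r_s)$ is nonincreasing and $\Psi'\ge\kappa$, so

$$
\tilde f_0(x')\ge\psi(x')\ge q\Psi(r_t)+\bar\tau\Psi(r_{t+1})\ge\Psi(r_{t+1})+q\kappa r_t^2 .
$$

By (4), this exceeds $\tilde f_0(v)$ if $\bar r$ is small enough in terms of $q$. Convexity then implies that $\tilde f_0$ decreases strictly between $x_t$ and $x'$. Rule (L) selects $\bar\tau$, and (5) holds at time $t+1$.

Finally, (3) implies (6) for all $t\le cq^{-d/10}$ when $d$ is large. ∎

### 7.2 Proof of Theorem 5.1

For $x\in\mathcal C\cap\Omega$ and $v\in\mathcal C$, define

$$
\omega(x,v):=\min\{a\ge1:\ aA(x)-A(v)\in\mathcal K\}.
$$

Write $\omega_t:=\omega(x_t,v_t)$ and $b:=3\beta/2+1$. The first lemma places $f$ between its tangent and its chord.

**Lemma 7.3.** *Let $x\in\mathcal C\cap\Omega$, $v\in\mathcal C$ and $g(s):=f(x+s(v-x))$. Suppose that $g(1):=\lim_{s\uparrow1}g(s)$ is finite. For $\tau\in(0,1]$ and $\theta:=\min\{1,b\tau\omega(x,v)\}$,*

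$$
g(\tau)\le(1-\tau)g(0)+\tau\big[(1-\theta)\big(g(0)+g'(0)\big)+\theta g(1)\big].
$$

*Proof.* See Section 7.9.

The second lemma limits how often $\theta$ can be large.

**Lemma 7.4.** *For any steps $\tau_t\in(0,1)$, the iterates lie in $\mathcal C\cap\Omega$, and*

$$
\sum_{t<T}\log(1+\tau_t\omega_t)\le\Phi+(\nu+1)\sum_{t<T}\log\frac1{1-\tau_t}.
$$

*Proof.* See Section 7.10.

Put $W_t:=(t+1)(t+2)/2$. Under rule (O), we have $\tau_t=(t+2)/W_{t+1}$ and $1-\tau_t=W_t/W_{t+1}$. The right side in Lemma 7.4 is therefore $\Phi+(\nu+1)\log W_T\le R_T$.

Since $\log(1+1/b)\ge1/(b+\frac12)$, concavity of the logarithm gives

$$
\min\{1,by\}\le(b+\tfrac12)\log(1+y)\qquad(y\ge0).
$$

With $\theta_t:=\min\{1,b\tau_t\omega_t\}$, we conclude that

$$
\sum_{t<T}\theta_t\le\tfrac32(\beta+1)R_T. \tag{7}
$$

Let $h_t:=f(x_t)-f^\star$. Apply Lemma 7.3 with $g(1)\le f^\star+V$, and multiply by $W_{t+1}$. This gives

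$$
W_{t+1}h_{t+1}\le W_th_t+(t+2)\big[(1-\theta_t)(\ell_t-f^\star)+\theta_tV\big]. \tag{8}
$$

Sum over $t<T$, using $\ell_t\le f^\star$, $h_0\le V$ and (7):

$$
W_Th_T\le V+(T+1)\cdot\tfrac32(\beta+1)VR_T\le(T+2)\cdot\tfrac32(\beta+1)VR_T .
$$

This is the first claim.

For the second claim, let $\Delta:=\min_{T\le t<2T}\Delta_t$, and assume that $\Delta>E$. For $T\le t<2T$, the first claim gives $h_t\le E$, and hence $\ell_t-f^\star\le E-\Delta$. By (7),

$$
\Theta:=\sum_{t=T}^{2T-1}(t+2)\theta_t\le\frac{W_{2T}E}{2V}\le\frac{W_{2T}}4 .
$$

Also $W_T\le W_{2T}/2$. Summing (8) over $T\le t<2T$ and using $h_{2T}\ge0$, we get

$$
(\Delta-E)(W_{2T}-W_T-\Theta)\le W_TE+\Theta V\le W_{2T}E .
$$

The second factor on the left is at least $W_{2T}/4$. Therefore $\Delta\le5E$. ∎

### 7.3 Proof of Theorem 5.2

If $\tau_t<\frac12$, the step $2\tau_t$ was rejected. Lemma 7.3, applied to that step, gives

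$$
-\tau_t\Delta_t<-2\tau_t\Delta_t+2\tau_t\cdot2b\tau_t\omega_t\,(V+\Delta_t).
$$

Hence

$$
\tau_t\omega_t>\frac{\Delta_t}{4b(V+\Delta_t)}\ge\frac\eta{8bV}.
$$

The last bound also holds when $\tau_t=\frac12$. Since $\eta/(8bV)\le\frac18$, each of the first $T$ steps satisfies $\log(1+\tau_t\omega_t)\ge\eta/(9bV)$.

Next, $\Delta_t\ge\max\{h_t,\eta\}\ge(h_t+\eta)/2$. The acceptance test then gives

$$
h_{t+1}+\eta\le(1-\tau_t/4)(h_t+\eta),
$$

so $\sum_{t<T}\tau_t\le4\log(2V/\eta)$. On $[0,\frac12]$ we have $-\log(1-\tau)\le3\tau/2$. Lemma 7.4 now yields

$$
\frac{T\eta}{9bV}\le\Phi+6(\nu+1)\log\frac{2V}\eta .
$$

The theorem follows because $9b\le14(\beta+1)$. ∎

### 7.4 Proof of Proposition 5.3

The ranges of $X(s)$ and $Y(s)$ are constant for $|s|<1$. Restrict to the range of $Y(0)$, and suppose first that $X(0)\succ0$ there.

Let $N_a$ be the operator $Z\mapsto aXZ+(1-a)ZY$. We use the representation [16]

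$$
D(X\|Y)=\operatorname{Tr}(X-Y)+\int_0^1(1-a)\,\big\langle X-Y,\ N_a^{-1}(X-Y)\big\rangle\,da . \tag{9}
$$

To verify it, expand in the eigenvectors of $X$ on the left and those of $Y$ on the right. The identity then reduces to Taylor's formula for $x\log x$.

Fix $a$, and let primes denote derivatives in $s$. Write $N=N_a$, $\xi=N^{-1}(X-Y)$ and $Q=\langle X-Y,\xi\rangle$. Both $N$ and $X-Y$ are affine in $s$, so $N\xi''=-2N'\xi'$. Differentiation gives

$$
Q''=2\langle\xi',N\xi'\rangle,\qquad Q'''=-6\langle\xi',N'\xi'\rangle .
$$

The hypothesis implies $-N\preceq N'\preceq N$ at $s=0$. Thus $|Q'''(0)|\le3Q''(0)$. The operators $N_a$ are uniformly positive definite near $s=0$, so we may integrate this inequality in (9).

If $X(0)$ is singular, let $\Pi$ be the projection onto its kernel, and apply the result to $X(s)+\delta\Pi$. This changes $g(s)$ by a constant plus $-\delta\operatorname{Tr}\Pi\log Y(s)$. Letting $\delta\downarrow0$ completes the proof. ∎

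### 7.5 Proofs of Corollaries 5.4 and 5.5

**Corollary 5.4.** Work in the affine hull of $\mathcal C$, and let $A(\rho)$ be the restriction of $\mathcal G(\rho)$ to the range of $\mathcal G(\rho_0)$. Take $F=-\log\det$. Then $\nu\le d$ and $\Phi\le d\log(1/\lambda_0)$.

The pinching inequality $\sigma\preceq k\mathcal Z(\sigma)$ gives the range inclusion in Proposition 5.3. Since $\mathcal Z$ preserves positivity, that proposition shows that $f$ is $1$-compatible. The pinching inequality and operator monotonicity of the logarithm also give $0\le f\le\log k$. By continuity, the infimum of $f$ over $\mathcal C\cap\Omega$ equals its minimum over $\mathcal C$.

Now apply Theorems 5.1 and 5.2 with $V=\log k$ and $R_T\le4d\log((T+1)/\lambda_0)$. For $f_\varepsilon$, the same argument applies to the perturbed map, whose values are at least $\varepsilon I/d$. ∎

**Corollary 5.5.** Let $A=X\oplus Y$, with $X$ restricted to the range of $X(x_0)$. Then $\beta=1$, $\nu\le2d$ and $\Phi\le2d\log(1/\lambda)$. In particular, $R_T\le6d\log((T+1)/\lambda)$.

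Put $\bar v_t:=(x_t+2v_t)/3$. The update is a step of length $3\tau_t/2\le1$ from $x_t$ toward $\bar v_t$, and $\omega(x_t,\bar v_t)\le\omega_t$. Lemma 7.3 therefore gives, for some $\bar\theta_t\le\min\{1,\frac32\theta_t\}$,

$$
f(x_{t+1})\le(1-\tau_t)f(x_t)+\tau_t\Big[(1-\bar\theta_t)\ell_t+\bar\theta_t\big(\tfrac32f(\bar v_t)-\tfrac12f(x_t)\big)\Big].
$$

The point $x_0$ has weight $1/W_t$ in $x_t$, so $Y(\bar v_t)\succeq\lambda I/(3W_t)$. Hence $f(\bar v_t)\le\log(3W_T/\lambda)$ for $t<T$.

Since $f\ge0$, we obtain

$$
W_{t+1}h_{t+1}\le W_th_t+(t+2)\theta_tV',\qquad V':=\tfrac94\log\frac{3W_T}\lambda\le\tfrac92\log\frac{2(T+1)}\lambda .
$$

Also $h_0\le V'$. Summing as in Section 7.2 gives $h_T\le6V'R_T/(T+1)$, which proves the claim. ∎

### 7.6 Proof of Proposition 5.6

Let $n=d/3$. The feasible states are diagonal, and we identify them with probability vectors $(p_{ab})$ on the edges of the complete graph on $n$ vertices. The extreme points are the single edges. Put

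$$
\sigma:=\tfrac12\sum_{a<b}p_{ab}(e_a+e_b)(e_a+e_b)^{\mathsf T},\qquad \pi_a:=\sigma_{aa},\qquad \Lambda:=\operatorname{diag}(\pi).
$$

Define

$$
\mathcal G(\rho):=\tfrac13\Big(\sigma\oplus\bigoplus_aX\big(\pi_a+\tfrac1n,\ \pi_a-\tfrac1n\big)\Big).
$$

This is a channel that measures an edge and prepares a state. Let $\mathcal Z$ remove all off-diagonal entries. Then

$$
3f=D(\sigma\|\Lambda)+\sum_a\varphi\big(\pi_a+\tfrac1n,\ \pi_a-\tfrac1n\big).
$$

Since $\mathcal G(\rho)\preceq2\mathcal Z(\mathcal G(\rho))$, we have $f\le\log2$. The uniform vector gives

$$
3f^\star\le D(\sigma\|I/n)\le n\operatorname{Tr}\sigma^2-1=\frac1{n-1}.
$$

Let $\rho_0$ be uniform on the edges of $n/3$ disjoint triangles. Direct calculation gives $\mathcal G(\rho_0)\succeq I/(2d)$. A convex combination of $\rho_0$ and $t\ge n$ extreme points is supported on at most $2t$ edges.

Call a vertex $a$ *heavy* if $\pi_a\ge3/n$. Its block then has bias at least $\frac12$, so it contributes at least $\kappa\pi_a$ to $3f$. If the heavy vertices have total $\pi$-mass at least $\frac14$, then $3f\ge\frac1{32}$.

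Otherwise, the edges with no heavy endpoint have total weight at least $\frac12$. Apply (9) on the support of $\Lambda$; the formula remains valid for a singular first argument. Since $\sigma\preceq2\Lambda$, the operator in (9) is at most $Z\mapsto2a\Lambda Z+(1-a)Z\Lambda$. On matrix entries indexed by two non-heavy vertices, the latter acts as multiplication by at most $6/n$. By Cauchy–Schwarz,

$$
D(\sigma\|\Lambda)\ge\frac n{24}\sum_{a<b\text{ not heavy}}p_{ab}^2\ge\frac n{24}\cdot\frac1{8t}=\frac n{192\,t}.
$$

In both cases $3f\ge n/(192t)$. For $t\le n(n-1)/384$, this gives $3(f-f^\star)\ge n/(384t)$, as required. ∎

### 7.7 Proof of Lemma 7.1

The points of $\mathcal P$ are those of the form

$$
x=\alpha u+\sum_j\int v_j(r)\,d\zeta_j(r),
$$

where $\alpha\ge0$, the $\zeta_j$ are nonnegative measures on $[0,\bar r]$, and the total weight is one. Each $v_j$ is a polynomial of degree five. Thus $x$ is a linear function of $\alpha$ and the moments $M_{j,0},\dots,M_{j,5}$ of the measures $\zeta_j$.

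By the solution of the truncated Hausdorff moment problem [15], these six numbers are the moments of a nonnegative measure on $[0,\bar r]$ exactly when

$$
(M_{j,a+b+1})_{a,b=0}^2\succeq0\qquad\text{and}\qquad(\bar rM_{j,a+b}-M_{j,a+b+1})_{a,b=0}^2\succeq0 .
$$

Let $H$ be the direct sum of these $2m$ matrices and the scalar $\alpha$. Define

$$
\rho:=\Big(\tfrac13\sum_iX(x_i)\otimes|i\rangle\langle i|\Big)\ \oplus\ \Big(\tfrac12I_2\otimes\big(\tfrac13H\oplus\gamma\big)\Big),
$$

where the scalar $\gamma$ is chosen to make $\operatorname{Tr}\rho=1$.

Let $\alpha$ and the $M_{j,a}$ range over all real values with $\alpha+\sum_jM_{j,0}=1$. The resulting matrices $\rho$ form an affine space, which can be described by constraints $\operatorname{Tr}(\Gamma_i\rho)=\gamma_i$.

If $H\succeq0$, then $x\in\mathcal P$ and $\operatorname{Tr}H\le1$. Hence $\gamma>0$ and $\rho\succeq0$. Conversely, $\rho\succeq0$ implies $H\succeq0$. So $x(\rho)$ ranges over exactly $\mathcal P$.

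Let $\mathcal G$ measure which of the two direct summands is present. It keeps the first summand unchanged. In the second, it replaces the second tensor factor by a fixed new basis state. Let $\mathcal Z$ pinch the qubit in its standard basis. These maps have the stated properties. ∎

### 7.8 Proof of Lemma 7.2

For $i\ne j+1$, the gradient takes the following value at $v_i(s)$:

$$
(1+s)\mu(y_i)+\frac{\mu(y_\star)}{4\kappa}s^2+O(s^3).
$$

This is nonnegative on $[0,\bar r]$ when $\bar r$ is small. The value at $u$ is positive. The value at $v_{j+1}(s)$ is

$$
J(s)=(1+s)\mu(y_{j+1})+\frac{\mu(y_\star)}{4\kappa}s^2+s^3\big[\mu(y_j)+L_{y_{j+2}}(1,-s+3s^2)\big].
$$

For small $\bar r$, the function $J$ is strictly convex on $[0,\bar r]$, and $J(0)<0$. The subproblem therefore has a unique solution, which lies on this curve and has negative value.

To locate it, write $y_{j+1}=-r+(3+\xi)r^2$ with $|\xi|\le0.1$. Then

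$$
\mu(y_{j+1})=-\frac r2+\frac{2+\xi}2r^2+O(r^3),\qquad\mu(y_\star)=\kappa-O(r^2).
$$

Put $B:=\mu(y_j)+\frac12\log(1-y_{j+2}^2)$. We have $\frac12\log\frac34\le B\le\kappa$, so $-0.87<6B<0.79$. For $a\in\{1,3\}$,

$$
J'(r-ar^2)=\frac{r^2}2\,(2+\xi+6B-a)+O(r^3).
$$

The bracket exceeds $0.03$ for $a=1$, and it is less than $-0.11$ for $a=3$. This proves the bounds on $r'$.

Finally, by (2), the lower bound at $x$ equals

$$
J(r')+\frac e2\sum_i\log(1-y_i^2)<0 .
$$

∎

### 7.9 Proof of Lemma 7.3

The case $\tau=1$ is immediate, so let $\tau<1$. Write $\omega=\omega(x,v)$. For $s\in[0,1)$, put

$$
x_s:=x+s(v-x),\qquad h:=\frac{1-s}\omega(v-x).
$$

The point $x_s+h$ lies on the segment $[x,v]$, and

$$
A(x_s-h)=sA(v)+\frac{1-s}\omega\big[(\omega A(x)-A(v))+A(x)\big]\in\mathcal K .
$$

With $K:=3\beta\omega$, compatibility gives

$$
g'''(s)\ge-\frac K{1-s}\,g''(s).
$$

Hence $M(s):=g''(s)(1-s)^{-K}$ is nonnegative and nondecreasing.

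Let $B(\tau):=g(\tau)-g(0)-\tau g'(0)$. Let $\mathbb E$ denote integration against the probability density $(K+2)(1-s)^{K+1}$ on $[0,1)$, and put $\chi(s):=(\tau-s)_+/(1-s)$. Taylor's formula gives

$$
B(\tau)=\frac{\mathbb E[\chi M]}{K+2},\qquad B(1)=\frac{\mathbb E[M]}{K+2}.
$$

The function $\chi$ is nonincreasing. Chebyshev's integral inequality therefore yields $B(\tau)\le\mathbb E[\chi]\,B(1)$.

We have $\chi\le\tau$, and also

$$
\mathbb E[\chi]\le(K+2)\int_0^\tau(\tau-s)\,ds=\frac{(K+2)\tau^2}2\le b\omega\tau^2 .
$$

Thus $B(\tau)\le\tau\theta B(1)$, which rearranges to the stated inequality. ∎

### 7.10 Proof of Lemma 7.4

The iterates remain in $\Omega$ because $\tau_t<1$. For $y\in\operatorname{int}\mathcal K$ and $w\in\mathcal K$, put

$$
\omega_0(y,w):=\min\{a\ge0:\ ay-w\in\mathcal K\}.
$$

We claim that

$$
F(y)-F(y+w)\ge\log\big(1+\omega_0(y,w)\big). \tag{10}
$$

For $F=-\log\det$, this says that $\det(I+Z)\ge1+\lambda_{\max}(Z)$ for $Z\succeq0$.

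In general we use two standard facts [18, Ch. 2] about the local norm $\|w\|_y:=\mathrm D^2F(y)[w,w]^{1/2}$. The unit ball of this norm around $y$ lies in $\mathcal K$, and $\|w\|_y\le-\langle\nabla F(y),w\rangle$ for $w\in\mathcal K$. Together they give

$$
-\frac d{ds}F(y+sw)\ge\omega_0(y+sw,w)=\frac{\omega_0(y,w)}{1+s\,\omega_0(y,w)} .
$$

Integration over $[0,1]$ proves (10).

Apply (10) with $y=A(x_t)$ and $w=\frac{\tau_t}{1-\tau_t}A(v_t)$. Since $A(x_{t+1})=(1-\tau_t)(y+w)$, logarithmic homogeneity gives

$$
\log\big(1+\tau_t\,\omega_0(A(x_t),A(v_t))\big)\le F(A(x_t))-F(A(x_{t+1}))+\nu\log\frac1{1-\tau_t}.
$$

Replacing $\omega_0$ by $\omega_t=\max\{1,\omega_0\}$ increases the left side by at most $\log(1+\tau_t)\le-\log(1-\tau_t)$. Summing over $t<T$ completes the proof. ∎
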